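\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}

\title{Inequalities for dense graphs in locally dense\\
and doubly nonnegative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(G,g)$ be the homomorphism density of a graph $G$ in a symmetric
function $g:[0,1]^2\to[0,1]$. Kohayakawa, Nagle, R\"odl and Schacht
conjectured that $t(G,g)\geq p^{|E(G)|}$ when $g$ has average at least $p$
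on every square $S\times S$. Sidorenko conjectured the same bound when $g$
has nonnegative spectrum and average $p$. For every fixed $p$, we prove both
inequalities for all sufficiently large dense graphs $G$, and hence for
almost all graphs. For an arbitrary graph $G$, we prove them up to a factor
$c(p)^{|V(G)|}$.
\end{abstract}

\section{Introduction}

Write $\mathcal G$ for the set of symmetric measurable functions
$g:[0,1]^2\to[0,1]$, and $\norm g$ for the integral of $g$. Given a simple
graph $G$ on $\{1,\ldots,n\}$, with ${\rm v}(G)=n$ vertices and ${\rm e}(G)$
edges, put
\[
 t(G,g)=\int_{[0,1]^n}\prod_{ij\in E(G)}g(x_i,x_j)\,dx_1\cdots dx_n .
\]
The constant function $p$ gives the value $p^{{\rm e}(G)}$. Two conditions on
$g$ have been proposed under which this value should be the minimum, whether
or not $G$ is bipartite. A function $g\in\mathcal G$ is
{\it $p$-locally dense} if
\begin{equation}\label{eq:ld}
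 \iint f(x)g(x,y)f(y)\,dx\,dy\;\geq\;p\Bigl(\int f\Bigr)^2
\end{equation}
for all bounded measurable $f\geq0$. It is {\it doubly nonnegative} if the
left side of \eqref{eq:ld} is nonnegative for all bounded measurable real $f$.

\begin{conjecture}[Kohayakawa, Nagle, R\"odl and Schacht \cite{KNRS}]
\label{c:KNRS}
If $g$ is $p$-locally dense, then $t(G,g)\geq p^{{\rm e}(G)}$ for every $G$.
\end{conjecture}

\begin{conjecture}[Sidorenko \cite{Sid}]\label{c:S}
If $g$ is doubly nonnegative, then $t(G,g)\geq\norm g^{{\rm e}(G)}$ for
every $G$.
\end{conjecture}

Graphs that satisfy Conjecture~\ref{c:S} are called {\it good}. So far, both
inequalities have been established only for graphs with a special structure.
Our main result shows that, once $p$ is fixed, having many edges is enough.

\begin{theorem}\label{t:dense}
For all $p,\alpha\in(0,1)$ there is $n_0$ such that every graph $G$ with
$n\geq n_0$ vertices and at least $\alpha n^2$ edges satisfies
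\begin{itemize}
\item[(a)] $t(G,g)\geq p^{{\rm e}(G)}$ for every $p$-locally dense
$g\in\mathcal G$;
\item[(b)] $t(G,g)\geq\norm g^{{\rm e}(G)}$ for every doubly nonnegative
$g\in\mathcal G$ with $\norm g\geq p$.
\end{itemize}
\end{theorem}

In particular, at each density both conjectures hold for almost all graphs.
The threshold $n_0$ is uniform in $g$, but it depends on $p$, so the theorem
does not settle either conjecture for one graph at all densities at once.

Without any assumption on $G$, we lose only a constant factor per vertex.

\begin{theorem}\label{t:all}
For every $p\in(0,1)$ there is $c>0$ such that (a) and (b) hold for every
graph $G$ after their right sides are multiplied by $c^{{\rm v}(G)}$.
\end{theorem}

Thus the conjectured exponent ${\rm e}(G)$ is asymptotically correct whenever
the average degree tends to infinity. If even one graph violates (a) or (b),
its disjoint copies show that a loss of this form is unavoidable.

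Section~\ref{s:more} reviews earlier work and gives two corollaries.
Section~\ref{s:mat} restates the theorems for matrices. After the preparation
in Section~\ref{s:red}, we prove them in Sections~\ref{s:all}
and~\ref{s:dense}. The analysis of one random process is left to the appendix.

\section{More on Conjectures \ref{c:KNRS} and \ref{c:S}}\label{s:more}

Conjecture~\ref{c:KNRS} is known for complete multipartite graphs
\cite{KNRS}, odd cycles \cite{Reiher}, and graphs produced by certain gluing
and subdivision operations \cite{JLee,BSW,CLM}. Recent work treats cographs
\cite{HLee}, and generalized theta graphs and some chordal graphs \cite{Li}.
Sidorenko \cite{Sid} verified Conjecture~\ref{c:S} for cliques, theta graphs,
unicyclic and bicyclic graphs, and graphs on at most five vertices, among
others. All these results hold at every density.

Both conjectures are relatives of Sidorenko's inequality
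$t(H,h)\geq\norm h^{{\rm e}(H)}$ for bipartite $H$ and arbitrary
$h:[0,1]^2\to[0,1]$, to which a counterexample was recently announced
\cite{OpenAI}. Conlon, Fox and Sudakov \cite{CFS} proved that this inequality
becomes true when at most ${\rm v}(H)/2$ is added to the exponent.
Theorem~\ref{t:all} is a nonbipartite counterpart of their result.

Conjecture~\ref{c:KNRS} was first posed for graphs. An $N$-vertex graph is
$(\varepsilon,p)${\it-dense} if each set $X$ of at least $\varepsilon N$
vertices contains at least $p|X|^2/2$ edges.

\begin{corollary}
Let $G$ be as in Theorem~\ref{t:dense}. For every $\delta>0$ there is
$\varepsilon>0$ such that $G$ has at least $(p^{{\rm e}(G)}-\delta)N^n$
homomorphisms into each $(\varepsilon,p)$-dense graph on $N\geq1/\varepsilon$
vertices.
\end{corollary}

\begin{proof}[\bf Proof]
A sequence of counterexamples with $\varepsilon\to0$ has a subsequence
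converging to some $g\in\mathcal G$ \cite{Lbook}. Every limit of such a
sequence satisfies \eqref{eq:ld} by \cite{BSW}, and this contradicts
Theorem~\ref{t:dense}(a).
\end{proof}

\begin{corollary}
Let $H$ be the $1$-subdivision of a graph $G$ with $n\geq n_1(p,\alpha)$
vertices and at least $\alpha n^2$ edges. Then
$t(H,h)\geq\norm h^{{\rm e}(H)}$ for all $h\in\mathcal G$ with
$\norm h\geq p$.
\end{corollary}

\begin{proof}[\bf Proof]
As in \cite{Sid}, take $g(x,y)=\int h(x,z)h(y,z)\,dz$. It is doubly
nonnegative, $\norm g\geq\norm h^2\geq p^2$, and $t(H,h)=t(G,g)$.
\end{proof}

Several ingredients below have well-known antecedents. Exploiting a sparse
pair of sets to pass to a better subset goes back at least to Graham, R\"odl
and Ruci\'nski \cite{GRR}, and our reduced matrices are analogous to the
spread sets of Kelley and Meka \cite{KM}. Lov\'asz \cite{Llocal} used
$4$-cycles to dominate error terms near the constant function, in a
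neighborhood that shrinks as the graph grows. The measure-valued martingale
in the appendix is in the spirit of Eldan's stochastic localization
\cite{Eldan}. Vertex weights appear in the extra-good property of \cite{Sid}
and the weighted property of \cite{Li}.

\section{From functions to matrices}\label{s:mat}

From now on $G$ has $n$ vertices and $m$ edges, $\Omega$ is a finite set,
$\mu$ is a probability measure that is positive at every point of $\Omega$,
and $g:\Omega^2\to[0,1]$ is symmetric. Integrals, inner products and the norms
$\norm\cdot_q$ refer to $\mu$ or its powers, and $q'=q/(q-1)$. A {\it kernel}
is a function $R$ on $\Omega^2$. It has rows $R_x=R(x,\cdot)$, acts by
$Rf(x)=\ip{R_x}f$, and has operator norm $\norm R_\op$ on $L^2$.
{\it Products, powers and exponentials of kernels are entrywise.} We write
$(f\otimes f')(x,y)=f(x)f'(y)$. A {\it density} is a nonnegative function with
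integral $1$, and $\delta_x$ is the density supported at $x$.

For $\emptyset\neq S\subseteq\Omega$, let $d(S)$ be the minimum of
$\ip\nu{g\nu}$ over densities $\nu$ supported in $S$. It depends on the matrix
$g$ but not on $\mu$. Functions $b_1,\ldots,b_n$ on $\Omega$ are
{\it balanced} if their sum is identically zero. Put
\[
 t_b(G,g)=\int_{\Omega^n}\prod_{ij\in E(G)}g(x_i,x_j)\prod_ie^{b_i(x_i)} .
\]

\begin{theorem}\label{t:allM}
For every $p>0$ there is $C_*$ such that $d(\Omega)\geq p$ implies
$t_b(G,g)\geq e^{-C_*n}d(\Omega)^m$ for all $G$ and all balanced $b$.
\end{theorem}

\begin{theorem}\label{t:denseM}
Let $d(\Omega)\geq p$ and $m\geq\alpha n^2$, and let $n$ be large in terms of
$p$ and $\alpha$. Then $t_b(G,g)\geq d(\Omega)^m$ for all balanced $b$ with
$|b_i|\leq n^2$.
\end{theorem}

\begin{proof}[\bf Proof of Theorems \ref{t:dense} and \ref{t:all}]
Averaging $g$ over the squares of a uniform grid preserves $\norm g$ and both
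hypotheses, and the averages converge to $g$ in $L^1$. So we may work with
matrices. Part (a) is the case $b=0$.

For (b), let $h=g1/\norm g$, so that $\int h=1$ and $0\leq h\leq1/p$. The
Cauchy--Schwarz inequality for the form $g$ gives
$\ip f{gf}\geq\norm g\ip hf^2$. Therefore the kernel $g'=g/(4h\otimes h)$ on
$S=\{h\geq1/2\}$ takes values in $[0,1]$ and has $d(S)\geq\norm g/4$. Put
$r=2m/n$, $Z=\int_Sh^r$ and $b_i=(\deg i-r)\log h$, and equip $S$ with the
measure $h^r\mu/Z$. Then
\[
 t(G,g)\geq4^mZ^n\,t_b(G,g'),\qquad |b_i|\leq n\log(2/p).
\]
If $r\geq2$, then $h^r1_S\geq1+r(h-1)$, so $Z\geq1$. If $r<2$, then
$Z\geq\mu(S)/4\geq p/8$. It remains to apply Theorems~\ref{t:allM}
and~\ref{t:denseM}.
\end{proof}

\section{Reduced matrices}\label{s:red}

Suppose that $d(\Omega)\geq p$, and set
\[
 K=1/p,\qquad W=g/d(\Omega),\qquad U=W-1,\qquad Q(f)=\ip f{Uf}.
\]
Then $-1\leq U\leq K-1$, and $U$ is {\it copositive}: $Q(f)\geq0$ for
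$f\geq0$. Applying this to $f+tf'$ with $t>0$, we get
\begin{equation}\label{eq:cs}
 \ip f{Uf'}\geq-\sqrt{Q(f)Q(f')}\qquad(f,f'\geq0).
\end{equation}
The letters $C,c$ denote positive constants that depend only on $p$ and may
change from line to line. We use $\phi_\beta(u)=(1-e^{-\beta u})/\beta$ as a
bounded substitute for $\log(1+u)$. For $-1\leq u\leq K$,
\begin{equation}\label{eq:phi}
 \phi_2(u)\geq\phi_3(u)+cu^2,\qquad \phi_2(u)\geq u-Cu^2,
\end{equation}
and $\phi_2(u)\leq\log(1+u)$ when $u\geq-1/2$.

Call $(\Omega,\mu,g)$ {\it $k$-reduced} if $\mu(S)d(S)^k\leq d(\Omega)^k$ for
all nonempty $S$. A set that maximizes $\mu(S)d(S)^k$ is $k$-reduced under its
conditional measure. In a $k$-reduced triple, if $Q(\nu)\geq q$ for every
density $\nu$ supported in $S$, then
\begin{equation}\label{eq:red}
 \mu(S)\leq e^{-kq/K},
\end{equation}
because $\log(1+q)\geq q/K$ on $[0,K-1]$. Combining this with \eqref{eq:cs},
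we obtain, for every density $\pi$ and every $t>0$,
\begin{equation}\label{eq:tail}
 \mu\{U\pi\leq-t\}\leq\exp\Bigl(-\frac{kt^2}{KQ(\pi)}\Bigr),
 \qquad\text{and so}\qquad
 \mu\{U_x\leq-\tfrac12\}\leq e^{-k/4K^2}.
\end{equation}
The first bound is read as $0$ when $Q(\pi)=0$.

\begin{lemma}\label{l:phi}
In a $k$-reduced triple, every density $\nu\leq e^\ell$ satisfies
$\ip\nu{\phi_3(U)\nu}\geq-C(1+\ell)/k$.
\end{lemma}

\begin{proof}[\bf Proof]
We may assume that $N=\lfloor k/540K^2\rfloor\geq1$. Put $\epsilon=1/(120K)$.
Draw $x_1,\ldots,x_N$ independently from a density $\pi_0$, and let
$\pi=N^{-1}\sum\delta_{x_i}$. We first show that
\begin{equation}\label{eq:mgf}
 \E e^{\epsilon NQ(\pi)}\leq2e^{NQ(\pi_0)} .
\end{equation}
With $u=U\pi_0$,
\[
 NQ(\pi)=NQ(\pi_0)+2\sum_i\bigl(u(x_i)-Q(\pi_0)\bigr)+NQ(\pi-\pi_0).
\]
From $Q(\pi_0(1-u/K))\geq0$ and $Q(\pi_0u)\leq K\int u^2\pi_0$ we get
$\int u^2\pi_0\leq KQ(\pi_0)$. Since $e^z\leq1+z+z^2$ for $|z|\leq1$,
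\[
 \E\exp\Bigl(4\epsilon\sum_i(u(x_i)-Q(\pi_0))\Bigr)
 \leq\exp\bigl(16\epsilon^2KNQ(\pi_0)\bigr).
\]
Next, $NQ(\pi-\pi_0)=N^{-1}\sum_{i,j}\bar U(x_i,x_j)$, where
$|\bar U|\leq4K$ and $\bar U$ has mean zero in each variable. In the $r$-th
moment, a term vanishes if some index occurs exactly once. The remaining terms
use at most $r$ distinct indices, so there are at most $(eNr)^r$ of them. The
moment is thus at most $(4Ke^2)^rr!$, and
$\E e^{2\epsilon NQ(\pi-\pi_0)}\leq2$. The Cauchy--Schwarz inequality gives
\eqref{eq:mgf}.

By \eqref{eq:tail},
$\int e^{-3NU\pi}\leq2\exp(9KN^2Q(\pi)/2k)\leq2e^{\epsilon NQ(\pi)}$.
Let $F(x)=\int e^{-3U_x}\nu$. Jensen's inequality yields
\[
 \ip F{\pi_0}^N\leq\E\int\nu\,e^{-3NU\pi}\leq4e^{\ell+NQ(\pi_0)} .
\]
Hence $Q(\pi_0)\geq t$ for all densities $\pi_0$ supported in
$S_t=\{\log F\geq t+(\ell+2)/N\}$. By \eqref{eq:red},
$\int_{S_t}\nu\leq\min(1,e^{\ell-kt/K})$. Integrating over $t>0$ gives
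$\int\nu(\log F)^+\leq C(1+\ell)/k$. Finally, $F\leq e^3$ implies
$F\leq1+e^3(\log F)^+$.
\end{proof}

The next lemma corrects the marginals of a kernel without changing its zeros.

\begin{lemma}\label{l:couple}
Let $T\geq-1$ be a function on a product of two finite probability spaces.
Suppose that all row and column means of $|T|$ are at most
$\epsilon\leq1/12$. Then there is $\zeta$ with $|\zeta|\leq4\epsilon$ such
that all row and column means of $(1+T)(1+\zeta)$ equal $1$. Moreover,
\begin{equation}\label{eq:zeta}
 \zeta(x,y)=\bar F-F_1(x)-F_2(y),
\end{equation}
where $F_1,F_2,\bar F$ are the row, column and total means of $F=T(1+\zeta)$.
\end{lemma}

\begin{proof}[\bf Proof]
The right side of \eqref{eq:zeta} is a $3\epsilon$-Lipschitz function of
$\zeta$ in the supremum norm. It has a fixed point with
$|\zeta|\leq3\epsilon/(1-3\epsilon)$. For this $\zeta$, the function
$(1+T)(1+\zeta)-1=F+\zeta$ has zero row and column means.
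\end{proof}

\section{All graphs are nearly good}\label{s:all}

\begin{proof}[\bf Proof of Theorem \ref{t:allM}]
By induction on $n$, we construct a random vector $X\in\Omega^n$ whose
coordinates all have law $\mu$, and whose density $P$ satisfies
\begin{equation}\label{eq:free}
 \E\Bigl[\sum_{ij\in E(G)}\log g(X_i,X_j)-\log P(X)\Bigr]
 \geq m\log d(\Omega)-C_*n .
\end{equation}
Since $\E\sum b_i(X_i)=0$, the theorem then follows from Jensen's inequality.
Choose $k_0\geq12$ so that $4ke^{-k/4K^2}\leq1/k$ for all $k\geq k_0$, and let
$k=\max(k_0,m/n)$.

Suppose first that the triple is $k$-reduced. At most $n/2$ vertices have
degree above $4k$. Apply the induction hypothesis to the graph they induce,
and add the other vertices one at a time. When adding $j$, forbid a point $y$
if $U(X_i,y)\leq-1/2$ for some neighbor $i$ already placed. By
\eqref{eq:tail}, the forbidden set has measure at most $1/k$, and each $y$ is
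forbidden with probability at most $1/k$.

Apply Lemma~\ref{l:couple} to the law of the earlier coordinates and to $\mu$,
with $T=-1$ on forbidden pairs and $T=0$ elsewhere. It gives a conditional
density for $X_j$ that avoids forbidden points, is at most $1+4/k$, and
averages to $1$. The law of each pair $(X_i,X_j)$ is then within $4/k$ of
$\mu^2$ in total variation. By \eqref{eq:phi} and Lemma~\ref{l:phi}, each new
edge satisfies
\[
 \E\log W(X_i,X_j)\geq\iint\phi_2(U)-C/k\geq-C'/k .
\]
As $m\leq kn$, we obtain \eqref{eq:free} with $C_*/2+C_1$ in place of $C_*$,
where $C_1$ depends only on $p$.

In general, partition $\Omega$ into sets $S_1,S_2,\ldots$, where $S_a$
maximizes $\mu(S)d(S)^k$ over subsets of
$\Omega_a=\Omega\setminus(S_1\cup\dots\cup S_{a-1})$. Select $S_a$ with
probability $\mu(S_a)$ and use the preceding construction inside it. This adds
$n\log(1/\mu(S_a))$ to $\log P(X)$. By maximality,
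\[
 \log\frac1{\mu(S_a)}\leq k\log\frac{d(S_a)}{d(\Omega)}
 +\log\frac1{\mu(\Omega_a)} .
\]
The last term has mean at most $\int_0^1\log(1/t)\,dt=1$. Since
$nk\leq m+nk_0$, inequality \eqref{eq:free} holds with the constant
$C_*/2+C_1+k_0\log K+1$. This is at most $C_*$ when $C_*$ is large.
\end{proof}

\section{Dense graphs are good at a fixed density}\label{s:dense}

From here on, constants may also depend on $\alpha$. A {\it trial} for $G$
consists of a random vector $X\in\Omega^n$ with density $P$ and identically
distributed coordinates, a random variable $Y$ with $|Y|\leq Cn^2$, and a
{\it failure event} $\F$, such that
\[
 \prod_{ij\in E(G)}W(X_i,X_j)\geq P(X)e^Y\qquad\text{outside }\F .
\]
For $b$ as in Theorem~\ref{t:denseM}, the inequality $e^z\geq1+z$ gives
\begin{equation}\label{eq:trial}
 t_b(G,W)\geq\E\bigl[1_{\F^c}e^{Y+\sum b_i(X_i)}\bigr]
 \geq1+\E Y-Cn^3\Pr(\F).
\end{equation}

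We shall see that independent coordinates suffice unless
\begin{equation}\label{eq:hyp}
 \norm{Zf}_q\leq\frac{C_q}n\norm f_{q'}
 \qquad\text{for }Z\in\{U,U^2\},\ \ 2\leq q<\infty,\ \text{ and all }f.
\end{equation}
In that case we need a more accurate trial. Define
\[
 V(x,y)=\ip{U_x}{U_y},\qquad s(x)=V(x,x),\qquad
 \eta=Q(1),\qquad \tau=\norm V_2^2=t(C_4,U).
\]

\begin{proposition}\label{p:light}
Let $U=W-1$ be a symmetric copositive kernel with $-1\leq U\leq K$ that
satisfies \eqref{eq:hyp} and $s\leq C_0/n$. Let $m\geq\alpha n^2$, and let $n$
be large in terms of $K,\alpha,C_0$ and $(C_q)$. Then $G$ has a trial whose
coordinates have law $\mu$, with
\[
 |Y|\leq n^2,\qquad \E Y\geq m\eta/4+\tau,\qquad
 \Pr(\F)\leq n^{-10}(\eta+\tau).
\]
\end{proposition}

The proof is in the appendix. Points where $s$ is large must be treated
separately, and for this we need two lemmas.

\begin{lemma}\label{l:poisson}
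Let $U\leq K$ be symmetric and copositive, let $a,w,f\geq0$ be functions, and
let $R\geq-1$ be a kernel. Put $\Sigma(y,z)=\int a(x)R(x,y)R(x,z)\,d\mu(x)$.
Then
\[
 \ip f{(Ue^\Sigma)f}+2\ip{aw}{(U(1+R))f}+Q(aw)+K\int aw^2\;\geq\;0 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Take a Poisson process $(x_i)$ with intensity $a\mu$, and set
\[
 \pi=\sum_iw(x_i)\delta_{x_i},\qquad
 \xi(y)=f(y)\,e^{-\int aR(\cdot,y)}\prod_i(1+R(x_i,y)).
\]
Then $\E\xi(y)\xi(z)=f(y)f(z)e^{\Sigma(y,z)}$ and
$\E\pi(x)\xi(y)=a(x)w(x)(1+R(x,y))f(y)$. Also
$\E Q(\pi)=Q(aw)+\int a(x)w(x)^2U(x,x)$. Now expand $\E Q(\xi+\pi)\geq0$.
\end{proof}

\begin{lemma}\label{l:heavy}
Suppose that \eqref{eq:hyp} holds. For a sufficiently large constant $M$, let
$A=\{s>M/n\}$, $\Omega'=\Omega\setminus A$ and $B=\int_As$. Then
$\mu(A)\leq nB/M\leq C/M$, and
\[
 J:=\iint_{\Omega^2\setminus(\Omega')^2}\phi_2(U)
 \;\geq\;cB-\tfrac1{32}Q(1_{\Omega'}).
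\]
\end{lemma}

\begin{proof}[\bf Proof]
In this proof $C$ and $c$ do not depend on $M$. The first claim follows from
$\int s\leq C/n$. The set $A'=\{y:\int_AU_y^2>1/n\}$ has measure at most
$nB$. Hence \eqref{eq:hyp} gives
\begin{equation}\label{eq:AA}
 \iint_{A\times(A\cup A')}U^2\leq\frac Cn\sqrt{\mu(A)\cdot2nB}
 \leq\frac{CB}{\sqrt M}.
\end{equation}
Let $R=\phi_3(U)/U-1$ at the points of $A\times(\Omega\setminus A')$ where
$U\neq0$, and let $R=0$ elsewhere. Then $R\geq-1$ and $|R|\leq C|U|$.

Use Lemma~\ref{l:poisson} with $a=n1_A$, $f=1_{\Omega'}$ and
$w=1/(\epsilon n)$. The kernel $\Sigma$ is positive semidefinite, has diagonal
at most $C$, and has trace at most $CnB$. By the Schur product theorem, the
same is true of $(e^\Sigma-1)(f\otimes f)$. As $\norm U_\op\leq C/n$, we get
$\ip f{(Ue^\Sigma)f}\leq Q(f)+CB$. The last two terms in the lemma total at
most $C\mu(A)/(\epsilon^2n)$. Consequently,
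\[
 2\iint_{A\times\Omega'}U(1+R)
 \geq-\epsilon Q(1_{\Omega'})-C\epsilon B-\frac{CB}{\epsilon M}.
\]
Apply the first inequality of \eqref{eq:phi} on
$A\times(\Omega'\setminus A')$, and the second on $A\times(A\cup A')$. With
\eqref{eq:AA} and $Q(1_A)\geq0$, this gives
\[
 J\geq2cB-\epsilon Q(1_{\Omega'})
 -C\Bigl(\epsilon+\frac1{\epsilon M}+\frac1{\sqrt M}\Bigr)B .
\]
Choose $\epsilon\leq1/32$ small, and then $M$ large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:denseM}]
Let $k=m/n$, so that $\alpha n\leq k\leq n$. Restricting all variables to a
set $S$ costs a factor $\mu(S)^n$. We may therefore assume that the triple is
$k$-reduced. Suppose, for a contradiction, that $t_b(G,W)<1$.

Let $\nu\leq e^\ell$ be a density, where $\ell\leq k/8K^2$. Draw the $X_i$
independently from $\nu$, put
$Y=\sum_{ij\in E(G)}\phi_2(U(X_i,X_j))-n\ell$, and declare failure if
$U(X_i,X_j)\leq-1/2$ on some edge. This is a trial, and
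$\Pr(\F)\leq n^2e^{-k/8K^2}$ by \eqref{eq:tail}. So \eqref{eq:trial} gives
$m\ip\nu{\phi_2(U)\nu}\leq n\ell+1$. By Lemma~\ref{l:phi} and \eqref{eq:phi},
\[
 0\leq\ip\nu{Z\nu}\leq C(1+\ell)/n\qquad(Z\in\{U,U^2\}).
\]
For larger $\ell$ this bound is trivial. Apply it to $1_S/\mu(S)$, to
$1_{S'}/\mu(S')$, and to their average. For each $r\in(0,1)$ we obtain
\[
 |\ip{1_S}{Z1_{S'}}|\leq C_rn^{-1}\bigl(\mu(S)\mu(S')\bigr)^r .
\]
If $\norm f_{q'}=1$ and $r>1/q'$, then
$\int_0^\infty\mu\{|f|>t\}^r\,dt\leq1+1/(rq'-1)$. Decomposing functions into
level sets and using duality, we arrive at \eqref{eq:hyp}.

Now take $A,\Omega',B,J$ from Lemma~\ref{l:heavy}, with $M$ so large that
$\mu(A)\leq8^{-2/\alpha}$. Let $\eta$ and $\tau$ refer to $\Omega'$ with its
conditional measure. Draw the $X_i$ independently from $\mu$, and let
$I=\{i:X_i\in\Omega'\}$. Call $I$ {\it small} if $|I|<(1-\alpha/2)n$. This
has probability at most $2^n\mu(A)^{\alpha n/2}\leq2^{-n}\mu(A)$.

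If $I$ is not small, then $G[I]$ has at least $m/2$ edges, and
Proposition~\ref{p:light} applies to $G[I]$ and $\Omega'$. Redraw
$(X_i)_{i\in I}$ according to the resulting trial, and let $Y_I$ be its
variable $Y$. If $I$ is small, put $Y_I=0$. Every $X_i$ still has law $\mu$.
Define
\[
 Y=Y_I+\sum_{ij\in E(G)\setminus E(G[I])}\phi_2(U(X_i,X_j)).
\]
Declare failure if $I$ is small, if the trial for $G[I]$ fails, or if
$U(X_i,X_j)\leq-1/2$ on an edge outside $G[I]$. We have constructed a trial
for $G$. Given $I$, each coordinate outside $I$ is independent of all the
others, so the last sum has mean $mJ$. Hence
\[
 \E Y\geq\tfrac12(m\eta/8+\tau)+mJ\geq m\eta/32+\tau/2+cmB .
\]
By \eqref{eq:tail} and $\mu(A)\leq nB$, we have
$\Pr(\F)\leq Cn^{-10}(\eta+\tau+B)$. Now \eqref{eq:trial} gives
$t_b(G,W)\geq1$, a contradiction.
\end{proof}

\appendix
\section{Proof of Proposition \ref{p:light}}

We place the vertices in order, and update the distributions of the unplaced
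vertices so that they form martingales. The main contributions to $\E Y$ then
come from edges and triangles, and copositivity controls their sum. A small
extra bias in the early steps adds a gain proportional to $\tau$. Together
these gains absorb all errors.

Constants may now depend on $K,\alpha,C_0$ and $(C_q)$. Set
\[
 \theta=n^{-1/10},\qquad \kappa=\int s^2,\qquad
 \gamma_0=\eta/n+\theta^2n\tau,\qquad \gamma=\gamma_0+\kappa .
\]
Let $L=n^\varepsilon$. We write $A\lesssim B$, or $A=\tilde O(B)$, if
$|A|\leq CL^{C'}B$ with an {\it absolute} exponent $C'$. Here $C$ may depend
on an index $q$, but $C'$ may not. We fix $\varepsilon>0$ so small that every
such factor $L^{C'}$ below is at most $n^{1/40}$. For kernels $S,S'$ and a
function $f$, put $(S\circ_fS')(x,y)=\int S(z,x)f(z)S'(z,y)\,d\mu(z)$.

\subsection*{Estimates for $U$}

By \eqref{eq:hyp}, we have $\lambda:=\norm U_\op\leq C/n$ and
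$\norm{V_x}_q\leq C_qn^{-1}\sqrt{s(x)}$ for $2\leq q<\infty$. Also
$|V|\leq C/n$ and $\lambda\leq\norm U_2\leq\kappa^{1/4}$.

\begin{lemma}\label{l:est}
The following inequalities hold.
\begin{itemize}
\item[(a)] $\norm{U1}_2^2\leq Cn^{-1/2}\eta$.
\item[(b)] $\int s^4\leq C(\eta+\tau)$.
\item[(c)] If $|f|\leq1$, then $\norm{U\circ_fU}_2^2\leq\tau$ and
$\norm{U\cdot(U\circ_fU)}_2^2\leq Cn^{-3/2}\kappa$.
\item[(d)] $\lambda\iiint|U(w,x)|\,U(x,y)^2U(w,y)^2\leq Cn^{-5/4}\kappa$.
\item[(e)] $t(K_3,U)\geq c\kappa-2\eta/n-Cn^{1/2}\tau$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
(a) Since $|U1|\leq\sqrt s$, we have $Q(1-c\sqrt n\,U1)\geq0$. Expand and use
$\lambda\leq C/n$.

(b) The function $f=1-U_x/K$ is nonnegative, and
$Q(f)\leq\eta+C\norm{V_x}_2$. Inequality \eqref{eq:cs} for $\delta_x$ and $f$
gives $s(x)/K\leq U1(x)+\sqrt{KQ(f)}$. Take fourth powers, integrate, and
use (a).

(c) The first bound follows from the identity
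\begin{equation}\label{eq:UfU}
 \norm{U\circ_fU}_2^2=\iint V^2\,(f\otimes f).
\end{equation}
If $\kappa\leq n^{-8}$, the second quantity is at most
$\ip s{U^2s}\leq K\norm U_2\kappa\leq Kn^{-2}\kappa$. Otherwise, by
H\"older's inequality and \eqref{eq:hyp}, row $x$ contributes at most
\[
 \norm{U_x^2}_{8/7}\norm{U(fU_x)}_{16}^2\leq Cn^{-2}s(x)^{15/8},
\]
and $\int s^{15/8}\leq\kappa^{15/16}\leq n^{1/2}\kappa$.

(d) If $\kappa\leq n^{-8}$, then $\lambda\leq n^{-2}$ and the integral is at
most $K\kappa$. Otherwise, by the Cauchy--Schwarz inequality and
\eqref{eq:hyp} with $q=16$, the square of the integral is at most
\[
 \kappa\int\ip{U_y^2}{U^2(U_y^2)}\,d\mu(y)
 \leq\frac{C\kappa}n\int s^{15/8}\leq Cn^{-1/2}\kappa^2 .
\]

(e) Use Lemma~\ref{l:poisson} with $a=K^2n$, $R=-U/K$, $f=1$ and
$w=\epsilon s$. Here $\Sigma=nV$ is bounded. Expanding $e^\Sigma$ and dividing
by $n$, we get
\[
 0\leq\frac\eta n+t(K_3,U)+Cn\iint|U|V^2
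 +2K^2\epsilon\Bigl(\ip s{U1}-\frac\kappa K\Bigr)+C\epsilon^2\kappa .
\]
From $Q(1-cns)\geq0$ with $c$ small, we obtain
$\ip s{U1}\leq C\eta/n+\kappa/2K$. By (c),
$n\iint|U|V^2\leq Cn^{1/4}\sqrt{\tau\kappa}$. Take $\epsilon$ to be a small
constant and use the arithmetic-geometric mean inequality.
\end{proof}

\subsection*{The process}

Let $(a_{ij})$ be the adjacency matrix of $G$. Number the vertices in
decreasing order of the number of $2$-edge walks starting at them, and call
$i$ {\it early} if $i\leq\theta n$. There are at least $4\alpha^2n^3$ such
walks in all. Hence at least $2\alpha^2\theta n^3$ walks $ijl$ have $i$ early
and $j,l$ not early. Put $\rho_i=\theta n$ for early $i$, and $\rho_i=0$
otherwise.

At the start of step $i$, each $j\geq i$ has a density $\nu_j$, initially
equal to $1$. A point $y$ is {\it live} for $j$ if $\nu_j(y)$ has never
exceeded $L$, and {\it dead} otherwise. Let $f_j\leq L$ equal $\nu_j$ at live
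points and $0$ at dead ones. For $j>i$, put
\[
 T_{ij}=(1+a_{ij}U)(1+\rho_iV)-1
\]
at pairs $(x,y)$ with $x$ live for $i$ and $y$ live for $j$, and put
$T_{ij}=0$ elsewhere. We have $|\rho_iV|\leq C\theta$, and row or column $x$
of $T_{ij}$ has $L^2$ norm at most $C\sqrt{s(x)}$. So Lemma~\ref{l:couple}
applies to $\nu_i\mu$ and $\nu_j\mu$, and gives $\zeta_{ij}$ with
$|\zeta_{ij}|\lesssim n^{-1/2}$. Let $D_{ij}=(1+T_{ij})(1+\zeta_{ij})-1$. Draw
$X_i$ from $\nu_i$, and replace each $\nu_j$ with $j>i$ by
$\nu_j\cdot(1+D_{ij}(X_i,\cdot))$.

Each $\nu_j$ remains a density and each $\nu_j(y)$ is a martingale, so $X_j$
has law $\mu$. The density of $X$ is $\prod_{i<j}(1+D_{ij}(X_i,X_j))$. Let
$\F$ be the event that some $X_j$ is dead for $j$, and put
\[
 r_{ij}=(1+\rho_iV)(1+\zeta_{ij}),\qquad
 Y=\sum_{i<j}\bigl(1-r_{ij}(X_i,X_j)\bigr).
\]
Since $1/r\geq e^{1-r}$, this is a trial with $|Y|\leq n^2$.

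Fix $i<j$, and let $F_1,F_2$ be as in \eqref{eq:zeta}. The mean of row $x$ of
$T_{ij}$ has absolute value at most
$|Uf_j(x)|+\rho_i|Vf_j(x)|+\rho_iL\sqrt{s(x)}\norm{V_x}_2$. The mean of the
same row of $T_{ij}\zeta_{ij}$ is
$\tilde O(n^{-1/2}\norm{(\zeta_{ij})_x}_2)$. Columns are similar, and
$\rho_i\norm{Vf}_q\leq C_q\theta\norm{Uf}_2$. Absorbing the term with
$\zeta_{ij}$, we obtain, for $2\leq q<\infty$,
\begin{equation}\label{eq:zq}
 \norm{\zeta_{ij}}_q\lesssim\norm{F_1}_q+\norm{F_2}_q
 \lesssim\norm{Uf_i}_q+\norm{Uf_j}_q+\theta n^{1/2}\norm V_q
 \lesssim n^{-1}.
\end{equation}
On live pairs $D_{ij}=a_{ij}U+R_{ij}$, where
\begin{equation}\label{eq:R}
 R_{ij}=\rho_iV+a_{ij}\rho_iUV+(1+T_{ij})\zeta_{ij}.
\end{equation}
Set $R_{ij}=0$ on other pairs. Each row of $|UV|$ has integral at most
$Cn^{-2}$. Hence
\begin{equation}\label{eq:Rb}
 |R_{ij}|\leq C\theta,\qquad
 \norm{R_{ij}}_q\lesssim\theta n^{-1/2},\qquad
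 \norm{R_{ij}}_\op\lesssim n^{-1}.
\end{equation}

\subsection*{The probability of failure}

\begin{lemma}\label{l:dead}
At every step, $\E\int(\nu_j-f_j)\leq\omega:=n^{-20}(\eta+\tau)$.
\end{lemma}

\begin{proof}[\bf Proof]
Fix $j$ and $y$. Let $v_i$ be the conditional variance of $D_{ij}(X_i,y)$ at
step $i$, and let $z=s(y)+\int s$. By \eqref{eq:zeta},
$v_i\leq8\int f_iT_{ij}(\cdot,y)^2+2\int f_iF_1^2$. Using
$|F_1|\lesssim\sqrt s$ and \eqref{eq:zq}, we get
\begin{equation}\label{eq:v}
 v_i\lesssim z,\qquad v_i\leq C\int f_iU_y^2+1/n .
\end{equation}
At step $i$, the last integral is at most $s(y)+\sum_{h<i}\xi_h$. Here
$\xi_h=(D_{hi}\psi)(X_h)$, and $\psi=f_iU_y^2$ is evaluated at step $h$. The
$\xi_h$ are martingale differences, and $\norm\psi_{q'}\lesssim n^{-1+1/q}$.
If $X_h$ is live, then $\xi_h=((a_{hi}U+R_{hi})\psi)(X_h)$. If it is dead,
then $\xi_h=\ip{\bar F-F_2}\psi$, where $F$ belongs to the pair $h,i$. By
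\eqref{eq:hyp}, \eqref{eq:zq} and \eqref{eq:Rb},
\[
 (\E|\xi_h|^q)^{1/q}\lesssim\theta n^{-3/2+1/q}.
\]
Burkholder's inequality \cite{Burk} states that
$\E|\sum\xi_h|^q\leq C(q)\,\E(\sum\xi_h^2)^{q/2}$. It gives
$(\E|\sum\xi_h|^q)^{1/q}\lesssim\theta n^{-1+1/q}$. Taking $q$ large, we see
that $\sum\xi_h\leq1/n$, and hence $v_i\leq C_1/n$, for all $i$ outside an
event of probability smaller than any fixed power of $1/n$.

Stop the martingale $\nu_j(y)$ before the first step with $v_i>C_1/n$. As
$D_{ij}$ is bounded, one step multiplies the $q$-th moment by at most
$1+C(q)/n$. Thus all moments of the stopped martingale are bounded, and it
ever exceeds $L$ with probability at most $C(q)L^{-q}$. Therefore $y$ dies
with probability at most $n^{-230}$.

There is a second bound. Death requires $\sum_iD_{ij}(X_i,y)\geq\log L$ for
some partial sum, and hence five steps with $D_{ij}(X_i,y)\geq1/n$. Each has
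conditional probability at most $n^2v_i\leq n^3z$. So $y$ dies with
probability at most $(n^4z)^5$.

Using the first bound for $z\geq n^{-50}$ and the second otherwise, we find
that $y$ dies with probability at most $n^{-30}z^4$. At that moment
$\nu_j(y)\leq CL$, and it continues as a martingale. Integrate over $y$ and
apply Lemma~\ref{l:est}(b).
\end{proof}

It follows that $\Pr(\F)\leq n\omega$, as required. It also follows that
replacing densities $\nu_j$ by $f_j$ in the integral of a bounded function of
at most four variables changes its expectation by $O(\omega)$. We do so freely
below. These errors total $O(n^4\omega)$ and are absorbed by the other error
terms.

\subsection*{The mean of $Y$}

We first sharpen \eqref{eq:zq} on average. Let
$\beta=\max_{i<j}\E\norm{\zeta_{ij}}_2^2$. Martingale increments are
orthogonal, so at any step
\begin{align*}
 \E\norm{Uf_j}_2^2
 &\lesssim\norm{U1}_2^2+n\omega
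 +\sum_{h<j}\E\norm{(a_{hj}U+R_{hj})^{\mathsf T}\circ_{f_j}U}_2^2\\
 &\lesssim n^{-1/2}\eta+n\tau+n\lambda^2(\theta^2n^2\tau+\beta),
\end{align*}
where the $h$-th summand is evaluated at step $h$. By \eqref{eq:zq},
$\beta\lesssim n^{-1/2}\eta+n\tau+\beta/n$, and therefore
$\beta\lesssim n^{1/2}\gamma_0$. With $u_i=\rho_i^2\tau+n^{1/2}\gamma_0$, we
have
\begin{equation}\label{eq:u}
 \E\norm{R_{ij}}_2^2+\E\norm{r_{ij}-1}_2^2\lesssim u_i,\qquad
 u_i\leq2n\gamma_0,\qquad \sum_iu_i\leq2\theta n^2\gamma_0 .
\end{equation}

Given the history before step $i$, the pair $(X_i,X_j)$ has density
$(\nu_i\otimes\nu_j)(1+D_{ij})$. On live pairs this equals
$(f_i\otimes f_j)(1+a_{ij}U)r_{ij}$. The identity $r(1-r)=(1-r)-(1-r)^2$ now
gives
\[
 \E\bigl(1-r_{ij}(X_i,X_j)\bigr)=a_{ij}\E\ip{\nu_i}{U\nu_j}+\tilde O(u_i).
\]
The inner product $\ip{\nu_j}{U\nu_l}$ starts at $\eta$. To express its
expected change at a step $i<j,l$, write
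\[
 [S,S']=\iiint f_i(x)f_j(y)f_l(z)\,S(x,y)U(y,z)S'(x,z),
\]
with all functions evaluated at step $i$. The terms linear in $D$ have mean
zero, so
\begin{equation}\label{eq:EY}
 \E Y=m\eta+\sum_{i<j<l}a_{jl}\,\E[a_{ij}U+R_{ij},\,a_{il}U+R_{il}]
 +\tilde O(\theta n^3\gamma_0).
\end{equation}
We expand the bracket and consider three kinds of terms.

\medskip\noindent{\it Terms with two factors $R$.}
We have $[R_{ij},R_{il}]\lesssim\lambda\norm{R_{ij}}_2\norm{R_{il}}_2$. By
\eqref{eq:u}, these terms total $\tilde O(\theta n^3\gamma_0)$.

\medskip\noindent{\it Terms with one factor $R$.}
We treat $a_{ij}[U,R_{il}]$, since $a_{il}[R_{ij},U]$ is symmetric. By
Lemma~\ref{l:est}(c), $[U,S]\lesssim\sqrt\tau\norm S_2$. So the last summand
of \eqref{eq:R} contributes
$\tilde O(\sqrt{\tau\beta})=\tilde O(\theta\gamma_0)$. The middle summand
occurs only if $ijl$ is a triangle, and then contributes
$\tilde O(\theta n^{1/4}\sqrt{\tau\kappa})=\tilde O(\theta\gamma)$.

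The first summand occurs only for early $i$. At such a step
$\E(f_j(y)-1)^2\lesssim\theta$ for all $j\geq i$ and all $y$. Indeed,
$|f_j(y)-1|$ is at most the deviation from $1$ of the martingale $\nu_j(y)$
stopped at death, whose increments have variance $\tilde O(1/n)$ by
\eqref{eq:v}. Now
\[
 [U,V]-\tau=\iint(f_i\otimes f_l-1)\,V\cdot(U\circ_{f_j}U)
 +\iint V\cdot(U\circ_{f_j-1}U).
\]
By \eqref{eq:UfU} and the Cauchy--Schwarz inequality, both integrals have mean
$\tilde O(\theta^{1/2}\tau)$. Thus $\E[U,V]\geq\tau/2$. By our choice of the
order, these terms contribute in total at least
\begin{equation}\label{eq:gain}
 2\alpha^2\theta n^3\cdot\theta n\cdot\tau/2=\alpha^2\theta^2n^4\tau .
\end{equation}

\medskip\noindent{\it Terms without $R$.}
There is one term $[U,U]$ for each triangle $ijl$ of $G$. We follow
\[
 \iiint\nu_i(x)\nu_j(y)\nu_l(z)\,U(x,y)U(y,z)U(x,z)
\]
through the steps $h<i$. It starts at $t(K_3,U)$. Its conditional expected
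change at step $h$ consists of three terms with two factors $D$, and one term
with three. Write $\tilde D_i=a_{hi}U+R_{hi}$, and likewise for $j$ and $l$.

A term with two factors has the form
\[
 \iint(f_i\otimes f_j)\cdot(\tilde D_i\circ_{f_h}\tilde D_j)
 \cdot U\cdot(U\circ_{f_l}U)
 \;\lesssim\;n^{-3/4}\sqrt\kappa\,\norm{\tilde D_i\circ_{f_h}\tilde D_j}_2 ,
\]
by Lemma~\ref{l:est}(c). By \eqref{eq:Rb} and \eqref{eq:u}, the last norm has
mean
$\tilde O(\sqrt\tau+n^{-1}\sqrt{u_h})=\tilde O(\theta^{-1}\sqrt{\gamma_0/n})$.
The sum over $h$ is
$\tilde O(\theta^{-1}n^{-1/4}\gamma)=\tilde O(\theta\gamma)$.

The term with three factors is
\[
 \iint f_h(w)f_i(x)\tilde D_i(w,x)\ip{\psi_j}{U\psi_l},\qquad
 \psi_j(y)=f_j(y)U(x,y)\tilde D_j(w,y),
\]
with $\psi_l$ defined in the same way. We use the bounds
\[
 |\ip{\psi_j}{U\psi_l}|\leq\lambda(\norm{\psi_j}_2^2+\norm{\psi_l}_2^2),\qquad
 |\tilde D_i|\leq|U|+C\theta,\qquad
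 \tilde D_j^2\leq2U^2+2R_{hj}^2 .
\]
By Lemma~\ref{l:est}(d) and $s\leq C_0/n$, this term has mean
$\tilde O(n^{-5/4}\kappa+\theta\kappa/n+u_h/n^2)$. The sum over $h$ is again
$\tilde O(\theta\gamma)$.

Thus $\E[U,U]=t(K_3,U)+\tilde O(\theta\gamma)$. In Lemma~\ref{l:est}(e), the
term $c\kappa$ absorbs $\tilde O(\theta\kappa)$, and
$n^{1/2}\tau\leq\theta\gamma_0$. So each triangle, together with its terms
from the middle summand of \eqref{eq:R}, contributes at least
$-2\eta/n-\tilde O(\theta\gamma_0)$.

\medskip
The graph $G$ has at most $mn/3$ triangles. From \eqref{eq:EY} and
\eqref{eq:gain} we conclude that
\[
 \E Y\;\geq\;\frac{m\eta}3+\alpha^2\theta^2n^4\tau
 -\tilde O\bigl(\theta(n^2\eta+\theta^2n^4\tau)\bigr)
 \;\geq\;\frac{m\eta}4+\tau
\]
for large $n$. This proves Proposition~\ref{p:light}.\qed

\begin{thebibliography}{99}

\bibitem{BSW} D. Brada\v{c}, B. Sudakov, and Y. Wigderson.
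Counting subgraphs in locally dense graphs. arXiv:2406.12418, 2024.

\bibitem{Burk} D. L. Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem{CLM} H. Chen, Y. Lin, and J. Ma.
Kohayakawa--Nagle--R\"odl--Schacht conjecture for subdivisions.
arXiv:2407.10861, 2024.

\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov.
An approximate version of Sidorenko's conjecture.
\emph{Geom. Funct. Anal.}, 20:1354--1366, 2010.

\bibitem{Eldan} R. Eldan.
Thin shell implies spectral gap up to polylog via a stochastic localization
scheme. \emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{GRR} R. L. Graham, V. R\"odl, and A. Ruci\'nski.
On graphs with linear Ramsey numbers.
\emph{J. Graph Theory}, 35:176--192, 2000.

\bibitem{KM} Z. Kelley and R. Meka.
Strong bounds for 3-progressions. arXiv:2302.05537, 2023.

\bibitem{KNRS} Y. Kohayakawa, B. Nagle, V. R\"odl, and M. Schacht.
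Weak hypergraph regularity and linear hypergraphs.
\emph{J. Combin. Theory Ser. B}, 100:151--160, 2010.

\bibitem{HLee} H. Lee.
Counting cographs in locally dense graphs. arXiv:2610.13820, 2026.

\bibitem{JLee} J. Lee.
On some graph densities in locally dense graphs.
\emph{Random Struct. Alg.}, 58:322--344, 2021.

\bibitem{Li} R. Li.
Some advances on the Kohayakawa--Nagle--R\"odl--Schacht conjecture.
arXiv:2612.09732, 2026.

\bibitem{Llocal} L. Lov\'asz.
Subgraph densities in signed graphons and the local Simonovits--Sidorenko
conjecture. \emph{Electron. J. Combin.}, 18(1) \#P127, 2011.

\bibitem{Lbook} L. Lov\'asz.
\emph{Large Networks and Graph Limits}. AMS, 2012.

\bibitem{OpenAI} OpenAI.
A counterexample to Sidorenko's conjecture.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Reiher} C. Reiher.
Counting odd cycles in locally dense graphs.
\emph{J. Combin. Theory Ser. B}, 105:1--5, 2014.

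\bibitem{Sid} A. Sidorenko.
Inequalities for doubly nonnegative functions.
\emph{Electron. J. Combin.}, 28(1), 2021.

\end{thebibliography}
\end{document}
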